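# The Diederich–Fornæss and Steinness indices without a nondegeneracy hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adachi and Yum attached four Diederich–Fornæss indices and four Steinness indices to a smoothly bounded pseudoconvex domain in a complex manifold. They proved that the indices in each family agree under a nondegeneracy hypothesis, and asked whether the indices of the domain are always CR invariants of its boundary.

We show that in a complex surface the indices agree if and only if the boundary is not a Levi-flat hypersurface defined by a closed 1-form. In particular, their boundary formulas for the strong indices hold unconditionally in dimension two. These formulas fail in every higher dimension. We also show that, in every dimension, the strong Steinness index is a CR invariant and the weak Steinness index is not.

## 1. Introduction

Throughout, $X$ is a complex manifold of dimension $n\ge2$ with a Hermitian metric $g$, and $\Omega\Subset X$ is a domain with nonempty $C^\infty$ pseudoconvex boundary $M$. We write $d^c=i(\bar\partial-\partial)$ and $\mathcal Lf(V)=\sum f_{j\bar k}V_j\bar V_k$. The null space of the Levi form is $\mathcal N\subset T^{1,0}M$.

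Let $\rho$ be a smooth defining function. Choose local holomorphic coordinates with last coordinate $w$ such that $\rho_w\neq0$. For $L\in\mathcal N$ put
$$\omega_\rho(L)=L\log\rho_{\bar w},\qquad \Theta_\rho(L)=-\mathcal L(\log\rho_{\bar w})(L).$$
These are the D'Angelo $(1,0)$-form and the Hermitian form $\bar\partial_b\omega_\rho$ of [AY, §§2–3]. They depend only on the CR structure and on $\theta_\rho=d^c\rho|_{TM}$.

The indices of [AY] are defined as follows, with $\rho$ ranging over all smooth defining functions.

- $DF_w(\Omega)$ is the supremum of the $\gamma\in(0,1)$ such that some $-(-\rho)^\gamma$ is plurisubharmonic (psh) on an inner collar of $M$.
- $S_w(\Omega)$ is the infimum of the $\gamma>1$ such that some $\rho^\gamma$ is psh on an outer collar.
- $DF_w(M)$ is the supremum of the $\gamma\in(0,1)$ such that $\Theta_\rho\ge\frac{\gamma}{1-\gamma}|\omega_\rho|^2$ on $\mathcal N$ for some $\rho$.
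- $S_w(M)$ is the infimum of the $\gamma>1$ such that $-\Theta_\rho\ge\frac{\gamma}{\gamma-1}|\omega_\rho|^2$ on $\mathcal N$ for some $\rho$.

The strong indices $DF_s$ and $S_s$ require strict plurisubharmonicity, or strict inequality on nonzero vectors. An empty supremum is $0$ and an empty infimum is $\infty$.

### Previous results

Building on work of Liu [L] and Yum [Y] in $\mathbb C^n$, Adachi and Yum [AY, Theorem 1] proved
$$\begin{aligned}DF_s(M)&\le DF_s(\Omega)\le DF_w(\Omega)\le DF_w(M),\\ S_w(M)&\le S_w(\Omega)\le S_s(\Omega)\le S_s(M).\end{aligned}\tag{1}$$
Their Theorem 2 says that equality holds throughout (1) under the hypothesis

> **(H)** For some $\rho$, either $\Theta_\rho>0$ on $\mathcal N$ or $\Theta_\rho<0$ on $\mathcal N$.

Hypothesis (H) holds if $X$ is Stein. It also holds if $\Omega$ is *Takeuchi 1-convex*, meaning that $\mathcal L(-\log(-\rho))\ge cg$ on an inner collar for some $\rho$ and some $c>0$.

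Dall'Ara and Mongodi [DM] later reduced the boundary inequality to the Levi core. Harrington [H] extended the Diederich–Fornæss formula to $C^2$ boundaries of Takeuchi 1-convex domains, and stressed that strict plurisubharmonicity must be distinguished from such a uniform bound. Adachi, Lee and Seo [ALS] verified (H) for a class of ball bundles. To my knowledge, all previous general theorems identifying the domain and boundary indices assume (H) or a condition implying it.

Three of the questions left open in [AY] are:

1. Are the indices of $\Omega$ determined by the CR structure of $M$ (their main Question)?
2. Does $DF_s(\Omega)>0$ imply Takeuchi 1-convexity (Remark 5.6)?
3. For Levi-flat boundaries in surfaces, does $DF_s(\Omega)>0$ imply that the four Diederich–Fornæss indices agree (§6)?

Positive answers to the last two were claimed in [A], but the proof has a gap, as [AY] explains.

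### New results

Call $M$ *unimodular* if its complex tangent bundle $H=\ker\theta_\rho$ is the kernel of a smooth closed 1-form. Equivalently, $d\theta_\rho\equiv0$ for some $\rho$. Such an $M$ is Levi-flat.

**Theorem A.** *Let $n=2$. Equality holds throughout (1) if and only if $M$ is not unimodular. If $M$ is unimodular, then:*

- *$DF_s(M)=DF_s(\Omega)=0$, $\;S_s(M)=S_s(\Omega)=\infty$, and $DF_w(M)=S_w(M)=1$.*
- *$DF_w(\Omega)=1$ if some defining function is pluriharmonic on an inner collar. Otherwise $DF_w(\Omega)=0$.*
- *$S_w(\Omega)=1$ if some defining function is pluriharmonic on an outer collar. Otherwise $S_w(\Omega)=\infty$.*

**Corollary B.** *If $n=2$, then always $DF_s(\Omega)=DF_s(M)$ and $S_s(\Omega)=S_s(M)$. Moreover, $DF_s(\Omega)>0$ if and only if $\Omega$ is Takeuchi 1-convex, and in that case equality holds throughout (1).*

**Theorem C.** *Let $n\ge2$, and let $\Omega'\Subset X'$ be another smoothly bounded pseudoconvex domain whose boundary is $C^\infty$ CR diffeomorphic to $M$. Then $S_s(\Omega)=S_s(\Omega')$. If this number is finite, then also:*

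- *$DF_s(\Omega)=DF_w(\Omega)=DF_s(\Omega')=DF_w(\Omega')$, and likewise for $S$.*
- *Equality holds throughout (1) if and only if $M$ contains no compact analytic set of positive dimension.*

**Theorem D.**

1. *For each $n\ge3$ there is a Stein domain with real-analytic boundary such that $DF_s(\Omega)=S_s(\Omega)=1$, while $DF_s(M)=0$ and $S_s(M)=\infty$. It is not Takeuchi 1-convex.*
2. *For each $n\ge3$ there is a Stein domain with real-analytic boundary such that*
$$DF_s(M)=0,\qquad DF_s(\Omega)=DF_w(\Omega)=\tfrac12,\qquad DF_w(M)=1.$$
3. *For each $n\ge2$ there are domains with $S_w(\Omega)=1$ and $S_w(\Omega')=\infty$, and a biholomorphism $\Omega\to\Omega'$ that extends to a $C^\infty$ diffeomorphism of the closures.*

Thus the first question has a positive answer for $S_s$, a negative answer for $S_w$, and a positive answer for $DF_s$ in surfaces. The second has a positive answer exactly when $n=2$, and the third has a positive answer.

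Two cases of the first question are not settled here. One is $DF_w(\Omega)$ for unimodular boundaries in surfaces. The other is $DF_s(\Omega)$ and $DF_w(\Omega)$ when $n\ge3$, (H) fails and $S_s(\Omega)=\infty$.

## 2. Preliminaries

Besides Theorems 1 and 2 of [AY], we use three facts from that paper.

- By Lemma 2.9, on $\mathcal N$ we have
$$\omega_{e^{-f}\rho}=\omega_\rho-\partial f,\qquad \Theta_{e^{-f}\rho}=\Theta_\rho+\mathcal Lf.\tag{2}$$
- By Lemma 4.6, if $-(-\rho)^\gamma$ is psh on an inner collar, then $\Theta_\rho\ge\frac\gamma{1-\gamma}|\omega_\rho|^2$ on $\mathcal N$.
- By Proposition 3.2, if $\Omega$ is Takeuchi 1-convex, then $\Theta_\rho>0$ on $\mathcal N$ for some $\rho$. Hence $DF_s(M)>0$.

Let $N$ be a smooth $(1,0)$-field near $M$ with $N\rho=1$. The form $\tilde\omega=\partial\bar\partial\rho(\cdot,\bar N)$ equals $\omega_\rho$ on $\mathcal N$. On a complex submanifold of $M$ it restricts to $\partial\log\rho_{\bar w}$, so there $d\tilde\omega$ is the $(1,1)$-form associated with $\Theta_\rho$. This has two consequences.

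**(F1)** On a Levi-flat open subset of $M$, $\omega_\rho\equiv0$ implies $\Theta_\rho\equiv0$.

**(F2)** If $M$ contains a compact irreducible analytic set $A$ of dimension $k>0$, then $DF_s(M)=0$ and $S_s(M)=\infty$. Indeed, Stokes' theorem on analytic sets gives $\int_A(d\tilde\omega)^k=0$, so $\Theta_\rho$ cannot be definite (compare [AY, Proposition 5.7]).

When $n=2$, the bundle $\mathbb CTM$ is locally spanned by $L,\bar L,N-\bar N$, where $L$ spans $T^{1,0}M$. Evaluating $d\theta_\rho=2i\partial\bar\partial\rho$ on these vectors gives
$$(d\theta_\rho)_p=0\iff \mathcal N_p\ne0\ \text{ and }\ \omega_\rho|_{\mathcal N_p}=0.\tag{3}$$

## 3. Pluriharmonic functions on surfaces

In §§3–5 we assume $n=2$. Regard $g$ as a positive $(1,1)$-form and put $\Delta f=(dd^cf\wedge g)/g^2$. This elliptic operator has no zeroth-order term. It satisfies the maximum principle and the Hopf lemma, and its Dirichlet problem with smooth data has a solution smooth up to the boundary. No Kähler condition is needed.

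If a function $f$ is locally constant on a pseudoconvex boundary, then there
$$d^cf\wedge dd^cf\ge0\tag{4}$$
for the boundary orientation, because this form is a nonnegative multiple of $\theta_\rho\wedge d\theta_\rho$.

The next two lemmas are classical arguments of Hodge index type. The second goes back to Grauert and Riemenschneider in the Kähler setting.

**Lemma 3.1.** *Let $b$ be a smooth real 1-form on $\overline\Omega$. Suppose $db$ has type $(1,1)$, $db\wedge g=0$, and $\int_Mb\wedge db\ge0$. Then $db=0$.*

*Proof.* The two eigenvalues of $db$ are opposite, so $db\wedge db\le0$, with equality only where $db=0$. By Stokes' theorem, $\int_\Omega db\wedge db\ge0$. ∎

**Lemma 3.2.** *Suppose $M=M_0\sqcup M_1$, with both parts closed and nonempty. Then there is a pluriharmonic $v\in C^\infty(\overline\Omega)$ with $v=j$ and $dv\neq0$ on $M_j$. In particular, $M$ is unimodular.*

*Proof.* Solve $\Delta v=0$ with these boundary values. By (4), Lemma 3.1 applies to $b=d^cv$. The Hopf lemma gives $dv\ne0$ on $M$, so the closed form $d^cv|_{TM}$ has kernel $H$. ∎

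The main analytic step is a version of Lemma 3.2 with a pole along a curve in the boundary.

**Proposition 3.3.** *Suppose $M$ contains a smooth compact complex curve $C$, and $d\theta_\rho=0$ at every point of $C$. Then there is $P\in C^\infty(\overline\Omega\setminus C)$, positive and pluriharmonic in $\Omega$, with $P=0$ and $dP\ne0$ on $M\setminus C$. In particular, $M$ is Levi-flat. Moreover, on $M\setminus C$,*
$$-d^cP|_{TM}=e^u\theta_\rho,\qquad\text{where } e^u\asymp\operatorname{dist}(\cdot,C)^{-2}.$$

*Proof.* **A function with a pole.** Cover $C$ by charts $(U_j;z_j,w_j)$ in which $C=\{w_j=0\}$. By (3), the nowhere vanishing function $\rho_{w_j}(z_j,0)$ is holomorphic. Replacing $w_j$ by $-2\rho_{w_j}(z_j,0)w_j$, we arrange
$$\rho=-\operatorname{Re}w_j+O(|w_j|^2).$$
Then $dw_i=dw_j$ along $C$, so $1/w_i-1/w_j$ is holomorphic across $C$.

As in Ueda's theory of neighborhoods of curves, patch the functions $1/w_j$, and the function $0$ on $X\setminus C$, by a partition of unity. This gives a smooth function $x+iy$ on $X\setminus C$, with $x,y$ real, such that each $x+iy-1/w_j$ extends smoothly across $C$. Hence $d^cx-dy$ and $dd^cx$ extend smoothly across $C$.

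Write $w_j=s+it$. Near $C$, the domain is $\{s>t^2a(z_j,t)\}$ with $a$ smooth. On $M\setminus C$,
$$\operatorname{Re}\frac1{w_j}=\frac{a}{1+t^2a^2},\qquad \operatorname{Im}\frac1{w_j}=-\frac1t+\frac{ta^2}{1+t^2a^2}.\tag{5}$$
So $x|_{M\setminus C}$ extends smoothly to $M$, and $y:M\setminus C\to\mathbb R$ is proper.

Solve $\Delta h=-\Delta x$ in $\Omega$ with $h=-x$ on $M$. The data are smooth, so $h\in C^\infty(\overline\Omega)$. Put $P=x+h$.

**Pluriharmonicity.** The form $b=d^cP-dy$ is smooth on all of $\overline\Omega$. It satisfies $db=dd^cP$ and $db\wedge g=0$.

Let $0\le\chi\in C_c^\infty(\mathbb R)$. Since $y$ is proper, $\chi(y)dy$ is a smooth closed form on $M$, so $\int_M\chi(y)dy\wedge db=0$. By (4),
$$\int_M\chi(y)\,b\wedge db=\int_M\chi(y)\,d^cP\wedge dd^cP\ge0.$$
Letting $\chi\nearrow1$ gives $\int_Mb\wedge db\ge0$. Lemma 3.1 now gives $dd^cP=0$.

**Positivity.** Let $(z_j,w)$ be a point of $\Omega$ near $C$, with $w=s+it$ and $t\ne0$. Put $w_0=t^2a+it$, so that $(z_j,w_0)\in M$. Then
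$$\operatorname{Re}\frac1w-\operatorname{Re}\frac1{w_0}=\frac{(s-t^2a)\,t^2(1-sa)}{|w|^2|w_0|^2}\ge0 .$$
The function $P-\operatorname{Re}(1/w_j)$ is smooth up to the boundary, and $P(z_j,w_0)=0$. Hence $P(z_j,w)\ge-O(|w|)$. By continuity this also holds for $t=0$.

Thus $\liminf P\ge0$ at every point of $M$. Since $P$ is unbounded, it is nonconstant, and the maximum principle gives $P>0$. The Hopf lemma gives $dP\neq0$ on $M\setminus C$.

The closed form $-d^cP|_{TM}$ is therefore a positive multiple of $\theta_\rho$ on $M\setminus C$, so $M$ is Levi-flat. By (5), this form equals $-t^{-2}dt$ plus a smooth form near $C$. Since $\theta_\rho=-dt$ along $C$, the last assertion follows. ∎

## 4. From weak to strict inequalities

**Proposition 4.1.** *Suppose $M$ is connected and*
$$\varepsilon\Theta_\rho\ge c|\omega_\rho|^2\quad\text{on }\mathcal N\tag{6}$$
*for some $\varepsilon\in\{1,-1\}$ and $c>0$. Then either $d\theta_\rho\equiv0$, or $\varepsilon\Theta_{\rho'}>0$ on $\mathcal N$ for some defining function $\rho'$.*

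*Proof.* We omit the subscript $\rho$. Let $L$ denote a unit vector in $T^{1,0}M$, and put $Z=\{p\in M:(d\theta)_p=0\}$.

Let $G$ be the group generated by the flows of smooth sections of $H$, and set $K=\bigcap_{\phi\in G}\phi(Z)$. This is the largest $G$-invariant subset of $Z$. It is compact, and it contains every connected immersed curve tangent to $H$ that meets it.

If $K=M$, then $d\theta\equiv0$. The following steps treat the other cases.

**Step 1. If $K=\emptyset$, the strict inequality can be achieved.**

We claim that some $f\in C^\infty(X,\mathbb R)$ satisfies $\mathcal Lf(L)>0$ on $Z$. We argue by duality, in the manner of Sullivan and of Sibony [S]. If there is no such $f$, the Hahn–Banach theorem in $C(Z)$ gives a probability measure $\mu$ on $Z$ with
$$\int\mathcal Lf(L)\,d\mu=0\quad\text{for all } f.$$
Let $S$ be its support. Suppose $\varphi$ is smooth, $p\in S$, $\varphi(p)=0$, and $\varphi<0$ on $S\setminus\{p\}$. We show that $L\varphi(p)=0$.

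Otherwise $|L\varphi|$ is bounded below on a neighborhood $U$ of $p$, and $\varphi\le-2\delta<0$ on $S\setminus U$ for some $\delta$. Taking $f=e^{k\varphi}/k$ with $k$ large gives
$$0=\int e^{k\varphi}\big(\mathcal L\varphi(L)+k|L\varphi|^2\big)d\mu\ \ge\ e^{-k\delta}\mu\big(U\cap\{\varphi>-\delta\}\big)-O(e^{-2k\delta})>0,$$
a contradiction.

It follows that whenever an open coordinate ball in $M\setminus S$ touches $S$, its boundary is tangent to $H$ at the point of contact. Bony's theorem [B, Théorème 2.1] says that a closed set is invariant under every Lipschitz vector field tangent to it in this sense. So $S$ is $G$-invariant, and $S\subset K=\emptyset$. This contradiction proves the claim.

Put $\rho'=e^{-\varepsilon\tau f}\rho$ with $\tau>0$. By (2), at weakly pseudoconvex points,
$$\varepsilon\Theta_{\rho'}(L)=\varepsilon\Theta(L)+\tau\mathcal Lf(L).$$
This is positive where $\mathcal Lf(L)>0$. The remaining weakly pseudoconvex points form a compact set disjoint from $Z$. There $\varepsilon\Theta(L)>0$ by (3) and (6). Hence any sufficiently small $\tau$ works.

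**Step 2. If $\emptyset\ne K\ne M$, then $K$ contains a smooth compact complex curve.**

This is a distortion argument in the style of Denjoy and Sacksteder.

By Sussmann's theorem [Su], the $G$-orbits are connected, injectively immersed submanifolds whose tangent spaces contain $H$. An orbit in $K$ cannot be open. Indeed, $\theta$ would be closed on it, and Frobenius' theorem would confine the orbit to a single integral surface. So the orbits in $K$ are integral surfaces of $H$, hence complex curves. We call them leaves.

Work in charts where $H$ is transverse to the vertical direction, and lift radial segments to curves tangent to $H$. This shows that the leaf through any point of $K$ contains a graph of bounded gradient over a disc of fixed radius about that point. Therefore the leaves are complete in the induced metric, and their unit balls have area bounded below.

Choose a vector field $T$ on $M$ with $\theta(T)=1$, and let $\Phi_s$ be its flow. Since $M$ is connected, $K$ has a boundary point. The flow lines crossing the leaf through this point fill a neighborhood of it, so some flow line meets both $K$ and $M\setminus K$. Replacing $(\theta,T)$ by $(-\theta,-T)$ in this step if necessary, we find $p\in K$ and $s_0\in(0,1]$ with
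$$\Phi_s(p)\notin K\qquad\text{for }0<s<s_0.\tag{7}$$
Let $F$ be the leaf through $p$, with intrinsic distance $d_F$.

The Lie derivative of $\theta$ along $T$ is $\iota_Td\theta$, which vanishes on $K$. Hence there is $a>0$ such that
$$|(\Phi_s^*\theta)(v)|\le as^2|v|\qquad\text{for }q\in K,\ v\in H_q,\ |s|\le1 .\tag{8}$$
For $q\in F$ put $\ell(q)=\big(s_0^{-1}+a\,d_F(p,q)\big)^{-1}$. We claim that
$$\Phi_s(q)\notin K\qquad\text{for }q\in F,\ 0<s<\ell(q).\tag{9}$$

Suppose instead that $\Phi_{s_1}(q)\in K$ with $0<s_1<\ell(q)$. Let $\alpha$ be a unit-speed minimizing geodesic in $F$ from $q$ to $p$, and solve
$$s'(\tau)=-(\Phi_{s(\tau)}^*\theta)(\alpha'(\tau)),\qquad s(0)=s_1.$$
By (8), $s$ stays positive and $|(1/s)'|\le a$ as long as $s\le1$. Consequently $0<s<s_0$ along the whole geodesic. The curve $\Phi_{s(\tau)}(\alpha(\tau))$ is tangent to $H$ and starts in $K$, so it ends in $K$. This contradicts (7) and proves (9).

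By (9), the map $(q,s)\mapsto\Phi_s(q)$ is injective on $\{q\in F,\ 0<s<\ell(q)\}$. Indeed, $\Phi_s(q)=\Phi_{s'}(q')$ with $s>s'$ would give $\Phi_{s-s'}(q)\in K$. Its Jacobian is bounded below, and $M$ has finite volume. Therefore
$$\int_F\ell\,d\mathrm{Area}<\infty.$$
If $F$ were noncompact, it would contain disjoint unit balls centered at distances $3,6,9,\dots$ from $p$. The integral would then dominate a positive multiple of the harmonic series. So $F$ is compact, and hence embedded.

**Step 3. If $K$ contains a smooth compact complex curve $C$, then $d\theta\equiv0$.**

Apply Proposition 3.3. Then $M$ is Levi-flat, and $\sigma=e^u\theta$ is closed on $M\setminus C$. There, a smooth extension of $-P$ is a local defining function with $\omega_{-P}=0$ and $\Theta_{-P}=0$, by (3) and (F1). So (2) gives
$$\omega=-\partial u,\qquad\Theta=\mathcal Lu$$
along the leaves in $M\setminus C$.

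Let $d\nu$ be the positive measure $g\wedge\sigma$ on $M\setminus C$. The smooth form $\omega$ vanishes on $C$, and $e^u\asymp\operatorname{dist}(\cdot,C)^{-2}$. Therefore
$$\int_{M\setminus C}|\omega(L)|^2\,d\nu<\infty.\tag{10}$$

Choose a smooth $\chi\ge0$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. The form $\chi(u-R)\,d^cu\wedge\sigma$ involves only leafwise derivatives of $u$ and has compact support in $M\setminus C$. Stokes' theorem gives
$$\int\big(\chi(u-R)\,\Theta(L)+\chi'(u-R)\,|\omega(L)|^2\big)\,d\nu=0 .$$
With (6), this yields
$$c\int_{\{u\le R\}}|\omega(L)|^2d\nu\le\|\chi'\|_\infty\int_{\{u\ge R\}}|\omega(L)|^2d\nu .$$
By (10), the right side tends to $0$ as $R\to\infty$. So $\omega\equiv0$, and $d\theta\equiv0$ by (3). ∎

## 5. Proofs of Theorem A and Corollary B

### The non-unimodular case

By Lemma 3.2, $M$ is connected. If $DF_w(M)>0$ or $S_w(M)<\infty$, then (6) holds for some $\rho$, with $\varepsilon=1$ or $\varepsilon=-1$ respectively. Proposition 4.1 gives (H), so equality holds throughout (1) by [AY, Theorem 2].

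Otherwise, (1) forces all four Diederich–Fornæss indices to be $0$ and all four Steinness indices to be $\infty$.

### The unimodular case

Choose $\rho_0$ with $d\theta_{\rho_0}=0$. By (3) and (F1), $\omega_{\rho_0}$ and $\Theta_{\rho_0}$ vanish. Hence $DF_w(M)=S_w(M)=1$.

Suppose that $u=-(-\rho)^\gamma$ is psh on an inner collar, where $\rho=e^{-f}\rho_0$ and $0<\gamma<1$. By §2, $\mathcal Lf\ge\frac\gamma{1-\gamma}|\partial f|^2$ along the leaves. Since $\int_Mdd^cf\wedge\theta_{\rho_0}=0$, the function $f$ is leafwise constant. So $\theta=\theta_\rho$ is closed as well.

Identify the level sets $M_\delta=\{\rho=-\delta\}$ with $M$ by a flow. The restriction of $d^c\rho$ to $M_\delta$ becomes $\theta+\delta\beta_\delta$, with $\beta_\delta$ bounded in $C^1$. Since $d\theta=0$, we have $\int_M\theta\wedge d\beta_\delta=0$, and therefore
$$m(\delta):=\int_{M_\delta}d^cu\wedge dd^cu=\gamma^2\delta^{2\gamma}\int_M\beta_\delta\wedge d\beta_\delta\longrightarrow0\qquad(\delta\to0).$$
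By (4), $m(\delta)\ge0$. By Stokes' theorem and $(dd^cu)^2\ge0$, we have $m(\delta')\ge m(\delta)$ for $0<\delta'<\delta$. Thus $m\equiv0$, and each $M_\delta$ is Levi-flat.

In particular, $u$ is not strictly psh. Also, Lemma 3.2 applies to each component of the collar $\{-\delta<\rho<0\}$. It gives a defining function of $\Omega$ that is pluriharmonic on an inner collar.

Now suppose that $\rho^\gamma$ is psh on an outer collar. Since $M$ is Levi-flat, each component of $\{0<\rho<\delta\}$ is pseudoconvex with disconnected boundary. By Lemma 3.2, $\{\rho=\delta\}$ is Levi-flat, so $\rho^\gamma$ is not strictly psh. The same lemma gives a defining function that is pluriharmonic on an outer collar.

Conversely, a defining function that is pluriharmonic on one side admits every exponent on that side, so the corresponding weak index is $1$. The remaining assertions of Theorem A follow from (1). ∎

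### Proof of Corollary B

By Theorem A and §2, it remains only to show that $\Theta_\rho>0$ on $\mathcal N$ implies Takeuchi 1-convexity. This implication is known (compare [H]), and we include the computation.

Near $p\in M$, take coordinates $(z,w)$ with $\partial\rho(p)=dw$. Put
$$L=\partial_z-\frac{\rho_z}{\rho_w}\partial_w,\qquad N=\frac1{\rho_w}\partial_w,\qquad\lambda=\mathcal L\rho(L),\qquad\delta=-\rho.$$
For $a,b\in\mathbb C$,
$$\mathcal L(-\log\delta)(aL+b\delta N)=|a|^2\frac\lambda\delta+2\operatorname{Re}\big(a\bar b\,\tilde\omega(L)\big)+|b|^2(1+O(\delta)).\tag{11}$$
By compactness of $M$, it suffices to bound (11) below by $c(|a|^2+|b|^2)$ near $p$. This is clear if $\lambda(p)>0$.

If $\lambda(p)=0$, write $\lambda=\lambda_0+\delta\lambda_1$, where $\lambda_0\ge0$ is the pullback of $\lambda|_M$ by a smooth retraction onto $M$. Then $d\lambda_0(p)=0$, so at $p$,
$$\lambda_1=-\lambda_{\bar w}=-\rho_{z\bar z\bar w}+\rho_{z\bar w}\rho_{\bar z\bar w}+|\rho_{z\bar w}|^2=\Theta_\rho(L_p)+|\omega_\rho(L_p)|^2 .$$
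Hence, as the point tends to $p$, (11) is at least
$$\Theta_\rho(L_p)|a|^2+|b+a\omega_\rho(L_p)|^2-o(1)(|a|^2+|b|^2).$$
This gives the required bound. ∎

## 6. Proof of Theorem C

By symmetry, we may assume $S_s(\Omega)<\infty$. We will obtain a polynomial lower bound for the relevant Hessians. Such a bound survives any change of complex structure that vanishes to infinite order on $M$.

**Step 1. A psh weight.** Suppose $\rho^\gamma$ is strictly psh on an outer collar. For small $\delta$, the domain $D$ obtained by adding the collar $\{0\le\rho<\delta\}$ to $\Omega$ is strictly pseudoconvex. By Grauert's theorem [G], the union $A$ of its compact irreducible analytic sets of positive dimension is compact and analytic. Moreover, there is a proper holomorphic map from $D$ onto a Stein space that sends $A$ to a finite set and is biholomorphic elsewhere. The maximum principle for $\rho^\gamma$ gives $A\subset\overline\Omega$.

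Any connected component of $A$ that meets $M$ lies in $M$. To see this, let $p\in A\cap M$. The local form of [DF] gives a continuous function on $\overline\Omega$ near $p$ that vanishes on $M$ and is negative and psh in $\Omega$. Its restriction to $A$ is psh, being a uniform limit of inward translates. It attains its maximum at $p$, so it vanishes on $A$ near $p$. Thus $A\cap M$ is open and closed in $A$.

By Cartan's Theorem B, the holomorphic functions on $D$ vanishing on $A$ give local coordinates at every point outside $A$. By the Noetherian property of analytic sets near a compact set, finitely many of them, $f_1,\dots,f_m$, define an immersion of $W\setminus A$ for some neighborhood $W$ of $M$. We may assume $A\cap W\subset M$.

Put $\psi=\sum|f_j|^2$. Then $|\partial\psi|^2\le\psi\,\mathcal L\psi$. In local coordinates, $\det\mathcal L\psi$ is real-analytic, and its zeros in $W$ lie in $M$. The Łojasiewicz inequality therefore gives $c,\nu>0$ such that
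$$\mathcal L\psi\ge c\big(|\partial\psi|^2+|\rho|^\nu g\big)\quad\text{near }M.\tag{12}$$

If $M$ contains no compact analytic set of positive dimension, then $A\cap M=\emptyset$ and $\psi$ is strictly psh near $M$. By (2), $e^{-k\psi}\rho$ then satisfies (H) for large $k$. Together with (F2), this proves the last assertion of Theorem C.

We also note that no component of $M$ is Levi-flat. On such a component, $\psi$ would attain a positive maximum at a point outside $A$, where it is strictly psh along the leaf.

**Step 2. Improving an exponent.** Fix one side of $M$, and let $\varepsilon$ be the sign of defining functions on that side. For any defining function $r$, put
$$Q_\gamma(r)=\frac{\mathcal L(\varepsilon|r|^\gamma)}{\gamma|r|^\gamma}=\varepsilon\big(\mathcal L\log|r|+\gamma\,|\partial\log|r||^2\big).$$
Suppose $Q_\gamma(r)\ge0$ on a collar. Let $\gamma'>0$ satisfy $\varepsilon(\gamma'-\gamma)>0$, and put $r_1=e^{\varepsilon\tau\psi}r$. With $\eta=\partial\log|r|$, we have
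$$\begin{aligned}Q_{\gamma'}(r_1)&=Q_\gamma(r)+\tau\mathcal L\psi+|\gamma'-\gamma||\eta|^2+2\gamma'\tau\operatorname{Re}\big(\eta\,\overline{\partial\psi}\big)+\varepsilon\gamma'\tau^2|\partial\psi|^2\\&\ge\tau\mathcal L\psi-c_1\tau^2|\partial\psi|^2,\end{aligned}$$
where $c_1$ depends only on $\gamma$ and $\gamma'$. For small $\tau>0$, (12) gives
$$Q_{\gamma'}(r_1)\ge c_2|\rho|^\nu g,\qquad c_2>0.\tag{13}$$

**Step 3. Transfer.** A smooth CR function has local smooth extensions whose $\bar\partial$ vanishes to infinite order on $M$, and the infinite jet along $M$ of such an extension is unique. Apply this to the coordinate components of the CR diffeomorphism $M\to\partial\Omega'$. The jets agree on overlaps. We can therefore patch the extensions by a partition of unity, using a smooth Euclidean embedding of $X'$ and a tubular retraction.

The resulting map has a complex-linear, invertible differential along $M$, so it is a diffeomorphism between neighborhoods of the boundaries. It preserves the inner side, since the sign of the Levi form determines that side on every component that is not Levi-flat.

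We may thus regard the two domains near $M$ as one domain with two complex structures $J,J'$ that agree to infinite order on $M$. View the expressions in (12) and (13) as real quadratic forms. The first two derivatives of $\psi$ and $\log|r_1|$ are $O(|\rho|^{-2})$. Hence replacing $J$ by $J'$ changes these forms by $O(|\rho|^k)g$ for every $k$.

In particular, (12) holds for $J'$ with a smaller constant, so Step 2 applies to either structure. Its conclusion (13) then holds for both structures on a smaller collar, again with a smaller constant. Letting $\gamma'\to\gamma$ gives
$$\begin{aligned}\max\{DF_w(\Omega),DF_w(\Omega')\}&\le\min\{DF_s(\Omega),DF_s(\Omega')\},\\ \max\{S_s(\Omega),S_s(\Omega')\}&\le\min\{S_w(\Omega),S_w(\Omega')\}.\end{aligned}$$
With (1), this completes the proof. ∎

## 7. Proof of Theorem D

### 7.1. The strong formulas fail for $n\ge3$

Let
$$X=\{(\ell,A)\in\mathbb P^1\times\operatorname{Hom}(\mathbb C^{n-1},\mathbb C^2):\operatorname{im}A\subset\ell\}.$$
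This is the total space of $\mathcal O(-1)^{\oplus(n-1)}$. Let $B$ be the $2\times(n-1)$ matrix $(I_2\ \,0)$, and let $\Pi_\ell$ be the orthogonal projection onto $\ell$. Using the Hilbert–Schmidt norm, set
$$\rho=\|A-B\|^2-2=\|A-\Pi_\ell B\|^2-1 .$$
The second expression shows that $\Omega=\{\rho<0\}$ is a relatively compact smooth bundle of balls with real-analytic boundary.

The first expression shows that $\rho$ is psh and vanishes on the zero section $C$. The map $(\ell,A)\mapsto A$ is an immersion off $C$, so $\rho$ is strictly psh off $C$.

Since $C\subset M$, the function $-(-\rho)^\gamma$ is strictly psh on $\Omega$ for all $0<\gamma<1$, and $\rho^\gamma$ is strictly psh outside $\overline\Omega$ for all $\gamma>1$. Thus $DF_s(\Omega)=S_s(\Omega)=1$. The domain is Stein because $-\log(-\rho)$ is a strictly psh exhaustion.

By (F2), $DF_s(M)=0$ and $S_s(M)=\infty$. By §2, $\Omega$ is not Takeuchi 1-convex. ∎

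### 7.2. A domain index strictly between the boundary indices

Use coordinates $(\zeta,z,w,v)\in\mathbb C^3\times\mathbb C^{n-3}$. Let $X$ be the quotient by
$$(\zeta,z,w,v)\sim(\zeta+1,z+w,w,v)\sim(\zeta+i,z,w,v).$$
For $n=3$, this is Atiyah's rank-two bundle over $E=\mathbb C/(\mathbb Z+i\mathbb Z)$. The function $\xi=z-w\operatorname{Re}\zeta$ is invariant, and $(\zeta,\xi,w,v)$ identifies $X$ real-analytically with $E\times\mathbb C^{n-1}$. Put
$$\rho=|w-1|^2+2|\xi|^2+|v|^2-1 .$$
The domain $\Omega=\{\rho<0\}$ is relatively compact with real-analytic boundary. Its closure meets $\{w=0\}$ exactly in the zero section $C\cong E$, which lies in $M$.

**Lower bound.** Where $w\ne0$, use the following holomorphic coordinates on the covering space:
$$Z_1=z/w-\zeta,\qquad Z_2=-iz/w,\qquad W=1/w,\qquad V=v/w.$$
Put $x=(\operatorname{Re}Z_1,\operatorname{Re}Z_2)$, so that $\xi/w=x_1+ix_2$. For $\kappa\in\{0,1\}$ define
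$$s_\kappa=2\operatorname{Re}W-\kappa-2|x|^2-|V|^2,\qquad \varphi_\kappa=\log\frac{|W|^2}{s_\kappa}\quad\text{on }\{s_\kappa>0\}.$$
Then $-\rho=s_1/|W|^2$. Since $\mathcal L(-s_1)=|dZ|^2+|dV|^2$, the boundary is strictly pseudoconvex off $C$. By continuity it is pseudoconvex everywhere.

Writing $s=s_\kappa$, we compute
$$\mathcal L\varphi_\kappa=\frac{|\partial s|^2}{s^2}+\frac{|dZ|^2+|dV|^2}{s},\qquad \partial\varphi_\kappa=\Big(\frac sW-1\Big)\frac{\partial s}{s}+\frac{2x\cdot dZ+\bar V\cdot dV}{W}.$$
The first form is positive definite. With respect to it,
$$\|\partial\varphi_\kappa\|^2=\Big|1-\frac sW\Big|^2+\frac{s(4|x|^2+|V|^2)}{|W|^2}=1+\frac{s(2|x|^2-\kappa)}{|W|^2}.\tag{14}$$
The function $-e^{-\gamma\varphi_\kappa}$ is psh exactly when $\gamma\|\partial\varphi_\kappa\|^2\le1$, and strictly psh exactly when this inequality is strict.

Since $s_1+2|x|^2<2\operatorname{Re}W$, we have $2|x|^2s_1<|W|^2$. So (14) is less than $2$ for $\kappa=1$. Hence $-\sqrt{-\rho}$ is strictly psh on $\Omega$, and $DF_s(\Omega)\ge\frac12$. The strictly psh exhaustion $\varphi_1$ shows that $\Omega$ is Stein.

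**Upper bound.** Suppose that $-a\,(-\rho)^\gamma$ is psh on an inner collar, where $a$ is smooth and positive on $\overline\Omega$. The compact group $E$ acts on $X$ by the biholomorphisms
$$(\zeta,z,w,v)\mapsto(\zeta+c,\,z+w\operatorname{Re}c,\,w,\,v),$$
which preserve $\xi,w,v$. After averaging, we may assume $a=a(\xi,w,v)$.

Pull the psh function back by $(Z,W,V)\mapsto(RZ,R^2W,RV)$ and multiply it by $R^{2\gamma}$. The result is
$$-a\Big(\frac{x_1+ix_2}{RW},\frac1{R^2W},\frac V{RW}\Big)\Big(\frac{s_0-R^{-2}}{|W|^2}\Big)^\gamma .$$
It is defined and psh near any given compact subset of $\{s_0>0\}$ once $R$ is large. It converges locally uniformly to $-a(0)e^{-\gamma\varphi_0}$, which is therefore psh.

At a point with $W=1$, $V=0$ and $2|x|^2=1$, formula (14) gives $\|\partial\varphi_0\|^2=2$. Hence $\gamma\le\frac12$, and $DF_s(\Omega)=DF_w(\Omega)=\frac12$.

**Boundary indices.** Along $C$,
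$$\mathcal L\rho=|dw|^2+2|dz-\operatorname{Re}\zeta\,dw|^2+|dv|^2,\qquad\rho_{\bar w}=-1.$$
So the nonzero null vectors are exactly those tangent to $C$, and both $\omega_\rho$ and $\Theta_\rho$ vanish on them. Thus $DF_w(M)=1$, while $DF_s(M)=0$ by (F2). ∎

### 7.3. The weak Steinness index is not a CR invariant

Avila, Buff and Chéritat [ABC] proved that, for some irrational $\alpha$, the polynomial $q(w)=e^{2\pi i\alpha}w+w^2$ has a Siegel disc $D$ bounded by a $C^\infty$ Jordan curve. By the Kellogg–Warschawski theorem, the linearizing map extends to a diffeomorphism $\phi:\overline{\mathbb D}\to\overline D$ with
$$q(\phi(w))=\phi(e^{2\pi i\alpha}w).$$
Thus $q$ is injective with nonzero derivative on $\overline D$. It is therefore injective on a neighborhood $U$ of $\overline D$.

We suspend $q$ over an elliptic curve, a construction used by Arnold and Ueda. In $\mathbb C/i\mathbb Z$, put $I=\{0<\operatorname{Re}\zeta<1\}$ and $I_k=\{|\operatorname{Re}\zeta-k|<\frac14\}$ for $k=0,1$. Form $X'$ from
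$$(I_0\times U)\cup\big(I\times(U\cap q(U))\big)\cup(I_1\times q(U))$$
by identifying $(\zeta,w)\in I_0\times U$ with $(\zeta+1,q(w))$. The quotient maps to $E$, and the preimage of each small disc in $E$ is an open subset of $\mathbb C^2$. So $X'$ is a Hausdorff complex surface. The condition $w\in D$ defines a domain $\Omega'\Subset X'$ with smooth Levi-flat boundary $M'$.

The same construction with the rotation $w\mapsto e^{2\pi i\alpha}w$ and the unit disc gives $\Omega\Subset X$. The map $(\zeta,w)\mapsto(\zeta,\phi(w))$ is a diffeomorphism $\overline\Omega\to\overline{\Omega'}$ that is holomorphic in the interior.

The defining function $|w|^2-1$ of $\Omega$ is psh, so $S_w(\Omega)=1$. The closed form $d^c\log|w|$ shows that $M$ is unimodular, and hence so is $M'$.

Suppose $S_w(\Omega')<\infty$. By Theorem A, $\Omega'$ has a defining function $r$ that is pluriharmonic on an outer collar. The field $\partial_\zeta$ is globally defined and tangent to the leaves of $M'$. So $\partial_\zeta r$ is holomorphic on the collar and vanishes on $M'$. By Radó's theorem and the identity theorem, it vanishes identically on the collar. Therefore, for $w\notin D$ close to $\partial D$,
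$$r(0,w)=r(1,q(w))=r(0,q(w)).$$
For small $\delta$, the union of $D$ with the collar $\{0\le r(0,\cdot)<\delta\}$ is then a bounded neighborhood of $\overline D$ that $q$ maps into itself. By Montel's theorem, $\partial D$ lies in the Fatou set of $q$. This is impossible, since $D$ is a component of the Fatou set. Hence $S_w(\Omega')=\infty$.

For $n>2$, multiply both domains by $\mathbb P^{n-2}$. Pulling back defining functions, and restricting them to a slice, shows that $S_w$ is unchanged. ∎
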